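\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CA}{\mathcal{C}_{A}}
\newcommand{\DA}{\mathcal{D}^b\! A}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\za}{\alpha}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}{\noindent Proof.}{\hfill$\Box$\bigskip}

\begin{document}
\title{Tagged edges, roots and cluster categories of type $D_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Schiffler's theorems that the tagged edges of a
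punctured $n$-gon model the cluster category of type $D_n$ and that their
crossing numbers are the dimensions of $\Ext^1$. The objects are obtained by
counting crossings with one triangulation, and the morphisms by induction on
the length of an edge.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

The cluster category $\CA$ of a hereditary algebra $A$ is an orbit category of
the derived category $\DA$, see \cite{BMRRT}. Caldero, Chapoton and Schiffler
\cite{CCS} described it in type $A_n$ by the diagonals of a polygon. For type
$D_n$, Schiffler \cite{S} defined by generators and relations a category $\CC$
of tagged edges in a punctured $n$-gon, one of the surfaces of \cite{FST}. He
proved that $\CC$ is equivalent to $\CA$, and that the dimension of $\Ext^1$
between two tagged edges is their crossing number.

The proof in \cite{S} covers the quiver of tagged edges by $\ZZ Q$ and applies
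Happel's description of $\DA$ as a mesh category \cite[I.5]{H}. The deck
transformation is then compared with $\tau^{-1}[1]$, separately for even and
odd $n$, using the known action of the shift on $\ZZ Q$. The second theorem is
obtained by matching crossing numbers, case by case, with a table of the
dimensions of all Hom spaces. The extension to $m$-cluster categories in
\cite{BM} also starts from the mesh description, and the general criteria of
\cite{Am} for such a description rest on covering functors. Other approaches to
the model use Cohen--Macaulay modules over an order \cite{DL}, skewed-gentle
algebras \cite{QZ} or skew group algebras \cite{AP}.

Here we reprove both results, see Theorems \ref{thm 1} and \ref{thm 2}. We use
no covering of the quiver, no description of $\DA$ as a mesh category, no
formula for the shift, no table of Hom spaces and no parity distinction. We
quote only Gabriel's theorem and general facts valid for all hereditary
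algebras. The proof has two steps. First, we count the crossings of an edge
with the edges at one fixed vertex. The resulting vectors are the positive
roots of $D_n$, and rotation acts on them as the Coxeter transformation. Since
every edge can be rotated to the fixed vertex, this one computation determines
the objects, the Auslander--Reiten triangles and all dimensions. Second, we
define the functor directly on $\CC$. The moves that lengthen an edge are sent
to arbitrary nonzero morphisms, and the mesh relations then determine the
images of the other moves, one length at a time. As the induction never travels
around the puncture, there is no periodicity condition to check.

Several of the ingredients are known. A dictionary between roots of type $D_n$
and diagonals is due to Fomin and Zelevinsky \cite[Section 3.5]{FZ}, and
rotating one argument into an initial cluster is how they define the
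compatibility degree; for its relation to $\Ext^1$ see \cite{MRZ,BMRRT}.
Dimension vectors are read off from crossings in \cite{CCS} and, as a
consequence of the two theorems, in \cite{S}. We take this as the definition.
Choosing morphisms inductively from the boundary of a translation quiver is
familiar from tubes \cite{Rin}, and our last step, from exact meshes to a fully
faithful functor, is the classical argument of Riedtmann \cite{Rie}, see also
\cite{BG,H}. The simplification comes from running these arguments on the
tagged edges themselves.

Section \ref{sect 1} lists the facts that we quote, and section \ref{sect 2}
recalls the category $\CC$. The equivalence is proved in section \ref{sect 3}
and the formula for $\Ext^1$ in section \ref{sect 4}.

\section{Preliminaries}\label{sect 1}

\subsection{Notation}

Throughout, $k$ is any field and $n\ge 3$. As in \cite{S}, we work with the
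path algebra $A=kQ$ of the quiver $Q$ with vertices $1,\dots,n-2,+,-$ and
arrows
\[
1\to 2\to\cdots\to (n-2),\qquad (n-2)\to +,\qquad (n-2)\to - .
\]
The indecomposable projective and injective modules at the vertex $j$ are $P_j$
and $I_j$. Our conventions are such that
\[
\rad P_j=\bigoplus_{i\to j}P_i,\qquad I_j/\soc I_j=\bigoplus_{j\to l}I_l .
\]
Morphisms are composed from right to left. For indecomposable objects $Z$ and
$X$, the space of non-isomorphisms $Z\to X$ is denoted by $\rad(Z,X)$.

\subsection{Roots}

Take a basis $x_1,\dots,x_{n-1},z$ of $\RR^n$, and define $x_i$ for all
$i\in\ZZ$ by the rule
\[
x_{i+n-1}=-x_i .
\]
The simple roots of $D_n$ are $\za_j=x_j-x_{j+1}$, for $1\le j\le n-2$, and
$\za_\pm=x_{n-1}\pm z$. Thus
\begin{equation}\label{eq x}
x_a=\za_a+\dots+\za_{n-2}+\tfrac12(\za_++\za_-)\qquad(1\le a\le n-1).
\end{equation}
We identify a dimension vector $(d_j)$ with $\sum_j d_j\za_j$. By Gabriel's
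theorem \cite{G,BGP}, the map $\dv$ is a bijection from the isomorphism classes
of indecomposable $A$-modules to the positive roots
\[
x_a\pm x_{a'}\quad(1\le a<a'\le n-1),\qquad x_a\pm z\quad(1\le a\le n-1).
\]
For $1\le j\le n-2$ we have
\begin{equation}\label{eq PI}
\begin{array}{ll}
\dv P_j=x_1-x_{j+1},\qquad & \dv P_\pm=x_1\pm z,\\[2pt]
\dv I_j=x_{n-1}+x_j, & \dv I_\pm=x_{n-1}\pm z.
\end{array}
\end{equation}

The Auslander--Reiten translation $\tau$ of $\DA$ satisfies
$\tau P_j=I_j[-1]$. If $X$ is a nonprojective indecomposable module, then
$\tau X$ is an indecomposable module and $\dv\tau X=c(\dv X)$. Here $c$ is the
Coxeter transformation, that is, the unique linear map with
$c(\dv P_j)=-\dv I_j$ for all vertices $j$. Since $x_0=-x_{n-1}$, we see from
(\ref{eq PI}) that it is given by
\begin{equation}\label{eq c}
c(x_i)=x_{i-1},\qquad c(z)=-z .
\end{equation}

\subsection{Cluster categories}

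The cluster category $\CA$ is the orbit category of $\DA$ under
$F=\tau^{-1}[1]$. It is triangulated \cite{K}, and $\tau$ induces an
autoequivalence of $\CA$ isomorphic to $[1]$. The symbol $\Hom$ without a
subscript refers to $\CA$. We use the following facts from
\cite[Propositions 1.2, 1.3, 1.6 and 1.7]{BMRRT} and \cite[I.4]{H}.

\begin{itemize}
\item[(C1)] $\CA$ is a Krull--Schmidt category with finite dimensional Hom
spaces. Its indecomposable objects are, up to isomorphism and without
repetition, the indecomposable $A$-modules and the objects $P_j[1]$.
\item[(C2)] For a module $X$, the dimension of $\Hom(P_j,X)$ is the coefficient
of $\za_j$ in $\dv X$. Moreover, $\Hom(P_j,P_l[1])=0$.
\item[(C3)] Every indecomposable $X$ has an Auslander--Reiten triangle
$\tau X\xrightarrow{u}E\xrightarrow{v}X\to\tau X[1]$, induced by the one in
$\DA$. The components of $u$ and $v$ at each indecomposable summand of $E$ are
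nonzero, and for every indecomposable $Z$ the sequence
\[
\Hom(Z,\tau X)\xrightarrow{u}\Hom(Z,E)\xrightarrow{v}\rad(Z,X)\to 0
\]
is exact.
\end{itemize}

\begin{lem}\label{lem P}
For $X=P_j$, the middle term in \textup{(C3)} is
$E\cong\bigoplus_{i\to j}P_i\oplus\bigoplus_{j\to l}\tau P_l$.
\end{lem}

\begin{pf}
In $\DA$, the third morphism of the triangle is a nonzero map $w:P_j\to I_j$.
Its kernel is $\rad P_j$ and its image is $\soc I_j$. Since $A$ is hereditary,
$E$ is the sum of its shifted cohomology modules, so
$E\cong\rad P_j\oplus(I_j/\soc I_j)[-1]$.
\end{pf}

\section{The category of tagged edges}\label{sect 2}

The definitions in this section are those of \cite{S}, written in integer
coordinates.

\subsection{Tagged edges}

Number the vertices of a regular $n$-gon, punctured at its center,
counterclockwise by the integers modulo $n$. There are two kinds of
\emph{tagged edges}.
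\begin{enumerate}
\item For integers $a,b$ with $2\le b-a\le n-1$, the \emph{chord} $M_{a,b}$ is
the class of simple paths through the interior that are homotopic to the
counterclockwise boundary path from $a$ to $b$. Its \emph{coordinates} are
$(a,b)$.
\item For each vertex $a$, there are two \emph{radii} $R_a^+$ and $R_a^-$,
called $M_{a,a}^{\pm1}$ in \cite{S}. Both are drawn as the segment from $a$ to
the puncture, and the sign is the \emph{tag}. Their coordinates are $(a,a+n)$.
\end{enumerate}
Coordinates are defined up to adding multiples of $(n,n)$. An edge with
coordinates $(a,b)$ has \emph{length} $b-a$.

\subsection{Crossing numbers}

Two radii have \emph{crossing number} $1$ if they differ both in their vertex
and in their tag, and $0$ otherwise. For all other pairs, the crossing number
$e(M,N)$ is the least number of interior intersection points of
representatives of $M$ and $N$.

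To compute it, view the punctured polygon as the closed upper half plane modulo
translation by $n$. The lifts of $M_{a,b}$ join $a+tn$ to $b+tn$, for
$t\in\ZZ$, and those of $R_a^\pm$ are the vertical lines from $a+tn$ to
$\infty$. Call two lifts \emph{linked} if their four endpoints are distinct and
alternate on the circle $\RR\cup\{\infty\}$.

\begin{lem}\label{lem link}
If $M$ and $N$ are not both radii, then $e(M,N)$ is the number of lifts of $N$
that are linked with a fixed lift of $M$.
\end{lem}

\begin{pf}
Interior intersection points of two representatives correspond bijectively to
those of the fixed lift of $M$ with the lifts of $N$, and linked lifts must
meet. This gives a lower bound. It is attained by drawing the lifts of chords
as semicircles (or as parallel curves, if $M=N$), since these meet once when
linked and have no interior intersection otherwise.
\end{pf}

\subsection{Elementary moves and translation}

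There is one \emph{elementary move} $L\mapsto N$ whenever $L$ has coordinates
$(a,b)$ and $N$ has coordinates $(a,b+1)$ or $(a+1,b)$. We call the move
\emph{lengthening} in the first case and \emph{shortening} in the second. The
\emph{translation} is given by
\[
\tau M_{a,b}=M_{a-1,b-1},\qquad \tau R_a^\pm=R_{a-1}^\mp .
\]
It rotates the polygon and reverses all tags, so it preserves moves and
crossing numbers.

If $N$ has coordinates $(a,b)$, let $\theta(N)$ be the set of tagged edges with
coordinates $(a,b-1)$ or $(a-1,b)$. These are the sources of the moves ending
at $N$, and also the targets of the moves starting at $\tau N$. At most one
element of $\theta(N)$ is shorter than $N$, and the others are longer.

\subsection{Two triangulations}

Let $T$ be the set of tagged edges with first coordinate $1$. This is the
triangulation $T(a_1)$ of \cite{S}, for $a_1=1$. Let $S=\tau T$ be the set of
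those with first coordinate $0$. We index both sets by the vertices of $Q$:
\[
T_j=M_{1,j+2},\quad S_j=M_{0,j+1}\quad(1\le j\le n-2),\qquad
T_\pm=R_1^\pm,\quad S_\pm=R_0^\mp .
\]
No two edges of $S$ cross. For every vertex $j$ of $Q$ we have $S_j=\tau T_j$
and
\begin{equation}\label{eq theta}
\theta(T_j)=\{T_i\mid i\to j\}\cup\{\tau T_l\mid j\to l\}.
\end{equation}
Every tagged edge is carried into $T$ by a power of $\tau$.

\subsection{The category $\CC$}

The objects of the $k$-linear category $\CC$ are the finite direct sums of
tagged edges. Its morphisms are freely generated by one morphism
$\mu_{L,N}:L\to N$ for each move $L\mapsto N$, subject only to the
\emph{mesh relations}
\begin{equation}\label{eq mesh}
\sum_{L\in\theta(N)}\mu_{L,N}\,\mu_{\tau N,L}=0,
\end{equation}
one for each tagged edge $N$. These relations are homogeneous, so
$\Hom_\CC(M,N)$ is graded by the number of moves.

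\section{Equivalence of categories}\label{sect 3}

We first attach an object of $\CA$ to each tagged edge, and then a morphism to
each move.

\subsection{Crossing vectors}

The \emph{crossing vector} of a tagged edge $M$ is
$d(M)=\sum_j e(S_j,M)\,\za_j$, where $j$ runs over the vertices of $Q$. It is
zero for $M\in S$.

\begin{lem}\label{lem d}
For $1\le a\le n-1$, we have
\[
d(M_{a,b})=x_a-x_{b-1},\qquad d(R_a^\pm)=x_a\pm z .
\]
In particular, $d$ is a bijection from the tagged edges outside $S$ to the
positive roots.
\end{lem}

\begin{pf}
Let $1\le j\le n-2$. The lifts of $S_j$ have endpoints $tn$ and $tn+j+1$. Such
a lift is linked with the lift from $a$ to $b$ of $M_{a,b}$ exactly when
\[
t=0\ \text{ and }\ a\le j\le b-2,\qquad\text{or}\qquad
t=1\ \text{ and }\ 1\le b-n\le j .
\]
Also, $e(S_\pm,M_{a,b})$ is $1$ if $b>n$ and $0$ otherwise. So for $b\le n$ we
get $d(M_{a,b})=\za_a+\dots+\za_{b-2}=x_a-x_{b-1}$. For $b>n$ we get, by
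(\ref{eq x}),
\[
d(M_{a,b})=\sum_{j=a}^{n-2}\za_j+\sum_{j=b-n}^{n-2}\za_j+\za_++\za_-
=x_a+x_{b-n}=x_a-x_{b-1}.
\]
The radius $R_a^\pm$ crosses $S_a,\dots,S_{n-2}$ and $S_\pm$ once each, and no
other edge of $S$. Hence $d(R_a^\pm)=x_a-x_{n-1}+\za_\pm=x_a\pm z$.

The chords with $b\le n$ give each root $x_a-x_{a'}$ with $a<a'\le n-1$ once,
and those with $b>n$ give each root $x_a+x_{a'}$ with $1\le a'<a$ once.
\end{pf}

For $M\notin S$, let $X_M$ be the indecomposable module with dimension vector
$d(M)$, and for $M=S_j$, let $X_M=P_j[1]$. By Gabriel's theorem and (C1), the
$X_M$ represent each isomorphism class of indecomposable objects of $\CA$
exactly once. Comparing Lemma \ref{lem d} with (\ref{eq PI}), we may take
\[
X_{T_j}=P_j,\qquad X_{\tau S_j}=I_j ,
\]
because $\tau S_j=M_{n-1,n+j}$ for $1\le j\le n-2$, and
$\tau S_\pm=R_{n-1}^\pm$.

\begin{prop}\label{prop X}
Let $M$ and $N$ be tagged edges. The following hold in $\CA$.
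\begin{enumerate}
\item $\tau X_M\cong X_{\tau M}$.
\item $\dim\Hom(X_M,X_N)=e(\tau M,N)$.
\item The Auslander--Reiten triangle ending at $X_N$ has middle term
$\bigoplus_{L\in\theta(N)}X_L$.
\item If $M=N$, or if there is a move $M\mapsto N$, then $\Hom(X_M,X_N)$ is
one-dimensional.
\end{enumerate}
\end{prop}

\begin{pf}
For $M=T_j$, statement 1 reads $\tau P_j\cong P_j[1]$, and for $M=S_j$ it reads
$\tau P_j[1]\cong I_j$. Both are true. Any other $M$ has first coordinate $a$
with $2\le a\le n-1$. Then $X_M$ is a nonprojective module, and
$c(d(M))=d(\tau M)$ by (\ref{eq c}) and Lemma \ref{lem d}. This proves 1.

By 1, the remaining statements are invariant under $\tau$, so we may rotate one
of the edges into $T$. For $M=T_j$, both sides of 2 equal the coefficient of
$\za_j$ in $d(N)$, by (C2). For $N=T_j$, statement 3 is Lemma \ref{lem P}
combined with (\ref{eq theta}).

For 4, let again $M=T_j$. If $N=M$, or if the move is lengthening, then $X_N$
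is $P_j$ or $P_l$ with $j\to l$. If the move is shortening, then $d(N)$ is
$\za_2+\dots+\za_j$ for $2\le j\le n-2$, and $x_1+x_2$ for $j=\pm$. In each case
the coefficient of $\za_j$ is $1$.
\end{pf}

\subsection{Meshes}

\begin{lem}\label{lem f}
One can choose a nonzero morphism $f_{L,N}:X_L\to X_N$ for each move
$L\mapsto N$ in such a way that, for all tagged edges $M$ and $N$, the sequence
\begin{equation}\label{eq exact}
\Hom(X_M,X_{\tau N})\xrightarrow{(f_{\tau N,L})}
\bigoplus_{L\in\theta(N)}\Hom(X_M,X_L)\xrightarrow{(f_{L,N})}
\rad(X_M,X_N)\to 0
\end{equation}
is exact.
\end{lem}

\begin{pf}
Choose arbitrary nonzero morphisms for the lengthening moves. Then go through
the edges $N$ in order of increasing length. The step at $N$ will define $f$ on
the shortening moves that end at $N$.

By (C3) and Proposition \ref{prop X}, there are nonzero morphisms
$u_L:X_{\tau N}\to X_L$ and $v_L:X_L\to X_N$, for $L\in\theta(N)$, that make
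(\ref{eq exact}) exact for all $M$. They lie in one-dimensional spaces.
Exactness is preserved if, for a nonzero scalar $\lambda$, we
\begin{itemize}
\item[(i)] replace one pair $(u_L,v_L)$ by $(\lambda u_L,\lambda^{-1}v_L)$, or
\item[(ii)] multiply all the $v_L$ by $\lambda$.
\end{itemize}
Every $f_{\tau N,L}$ is already defined, because the move $\tau N\mapsto L$ is
either lengthening or ends at an edge shorter than $N$. Use (i) to arrange that
$u_L=f_{\tau N,L}$ for all $L$. If some $L\in\theta(N)$ is shorter than $N$,
then it is unique, and we use (ii) to arrange that $v_L=f_{L,N}$ for this $L$.
For the other $L\in\theta(N)$, the move $L\mapsto N$ is shortening, and we put
$f_{L,N}=v_L$. Now (\ref{eq exact}) is exact at $N$, and no earlier choice has
been changed.
\end{pf}

\subsection{Main result}

\begin{thm}\label{thm 1}
There is a $k$-linear equivalence $\Phi:\CC\to\CA$ with $\Phi(M)=X_M$ for every
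tagged edge $M$. In particular, $\Phi$ takes the triangulation $T$ to the
indecomposable projective $A$-modules, and $\Phi(\tau M)\cong\tau\Phi(M)$.
\end{thm}

\begin{pf}
Applying (\ref{eq exact}) to the identity of $X_{\tau N}$ shows that the
$f_{L,N}$ satisfy the mesh relations. So $\Phi(M)=X_M$ and
$\Phi(\mu_{L,N})=f_{L,N}$ define a functor. It is dense, because every
indecomposable object is isomorphic to some $X_M$.

\emph{$\Phi$ is full.} Let $g:X_M\to X_N$. If $M=N$, then $g$ is a scalar. If
not, then $g=\sum_L f_{L,N}\,g_L$ by (\ref{eq exact}), and we repeat the
argument with the $g_L:X_M\to X_L$. After $m$ rounds, $g$ is written as a
morphism in the image of $\Phi$ plus terms that factor through a product of $m$
morphisms $f$. These products vanish for large $m$, since the $f$ lie in the
radical of the finite dimensional algebra $\End(\bigoplus_M X_M)$.

\emph{$\Phi$ is faithful.} Let $h:M\to N$ satisfy $\Phi(h)=0$. If $M=N$, the
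coefficient of the identity in $h$ is zero, since otherwise $\Phi(h)$ would be
invertible. So in any case $h=\sum_{L\in\theta(N)}\mu_{L,N}\,h_L$ for some
$h_L:M\to L$. By (\ref{eq exact}) and fullness, there is $h':M\to\tau N$ with
$\Phi(h_L)=f_{\tau N,L}\,\Phi(h')$ for all $L$. The mesh relation
(\ref{eq mesh}) gives
\[
h=\sum_{L\in\theta(N)}\mu_{L,N}\,(h_L-\mu_{\tau N,L}\,h'),
\]
and each expression in parentheses is again killed by $\Phi$. Repeating this,
we see that for every $m$ the morphism $h$ is a linear combination of sequences
of at least $m$ moves. Since $\Hom_\CC(M,N)$ is graded by the number of moves,
$h=0$.
\end{pf}

\begin{rem}
The signs in the mesh relations do not matter. If the terms of
\textup{(\ref{eq mesh})} carry nonzero coefficients $\kappa_{L,N}$, arrange
$u_L=\kappa_{L,N}f_{\tau N,L}$ in Lemma \ref{lem f} and argue in the same way.
\end{rem}

\section{Dimension of $\Ext^1$}\label{sect 4}

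Transport the triangulated structure of $\CA$ to $\CC$ along $\Phi$. The shift
of a tagged edge $N$ is then $\tau N$, so
$\Ext^1_\CC(M,N)\cong\Hom_\CC(M,\tau N)$.

\begin{thm}\label{thm 2}
For all tagged edges $M$ and $N$, we have $\dim\Ext^1_\CC(M,N)=e(M,N)$.
\end{thm}

\begin{pf}
By Theorem \ref{thm 1} and Proposition \ref{prop X},
\[
\dim\Ext^1_\CC(M,N)=\dim\Hom(X_M,X_{\tau N})=e(\tau M,\tau N)=e(M,N),
\]
as claimed.
\end{pf}

\begin{cor}
The basic tilting objects of $\CA$ correspond under $\Phi$ to the maximal sets
of pairwise non-crossing tagged edges.
\end{cor}

\end{document}
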